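# Discrete-time quantum mechanics in any dimension: the Lagrangians allowed by unitarity, exactly unitary actions in curved space, and the initial-value problem

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider single-step evolution operators whose kernel is a constant times $\exp(iS/\hbar)$, and determine in every dimension the Lagrangians compatible with their unitarity. Under growth conditions on the action, a Lagrangian with positive velocity Hessian is a continuum limit of unitary actions if and only if it has the form $\frac12 g_{ij}(x)\dot x_i\dot x_j+A(x)\cdot\dot x-V(x)$ with $\det g$ constant. For every such metric and all $A$ and $V$, an explicit action is constructed whose kernel is exactly unitary for all $\hbar$ and all time steps. The resulting path integral converges to the Schrödinger evolution whenever the limiting Hamiltonian is essentially self-adjoint. Finally, unitarity and the growth conditions imply existence and uniqueness for the classical initial-value problem, whereas unitarity alone does not imply existence.

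## O Introduction

A lattice in time may be regarded as a regularization of the path integral [1], or as a theory in its own right [2]. In the second case probability must be conserved exactly at each step. Feynman's rule, which gives all paths amplitudes of the same modulus, then becomes a restriction on the action, and one may ask which mechanical systems survive it.

This question was posed by Khorrami [3]. By a formal expansion in $\hbar$, he found that the mixed Hessian of the action must have constant determinant. He solved this condition in one dimension, obtaining the Lagrangians $\frac m2\dot x^2-V(x)$. In higher dimensions he left the general solution open, and treated a magnetic field only in the linearized determinant condition. I know of no later solution of the multi-dimensional problem.

Unitary kernels of constant modulus have since been studied for the free particle with a scalar potential [4] and for Clifford circuits, whose actions are quadratic [5]. The related question of when a formal stationary-phase expansion stops at its first term is studied in [6]. The standard short-time kernel in a magnetic field is derived only up to higher orders in the time step [7]. In curved space one normally gives up the constant modulus and inserts the Van Vleck–Morette determinant [8]. The convergence theorems of [9,10], for compact manifolds, use this determinant and a cutoff, and their single steps are not exactly unitary.

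Section I formulates the problem. In section II the determinant condition is proved, and combined with the Jörgens–Calabi–Pogorelov theorem to show that the Lagrangian must be quadratic in the velocities.

Section III contains the main result, the converse: unitarity imposes nothing further, either on the curvature or on the fields. Two ideas used there are borrowed. One is the splitting of a step into one-dimensional motions, used for magnetic fields in flat space in [11]. The other is the twisted tensor product of complex Hadamard matrices [12]. The new ingredient is a choice of curves and one-dimensional actions for which all the Jacobians cancel, for an arbitrary metric.

Section IV finds the continuum limit of the evolution operator. Section V treats the classical initial-value problem, and corrects the existence statement of [3].

## I Formulation of the problem

The configuration space is $\mathbb R^d$. Actions, Lagrangians, metrics and potentials are real and smooth. The letters $c,C$ denote positive constants which may change from line to line.

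As in [3], an action $S(x,y)$ for a step from $y$ to $x$ defines the operator

$$(Uf)(x)=N\int dy\;e^{iS(x,y)/\hbar}f(y),\qquad f\in C_c^\infty(\mathbb R^d).\tag{I.1}$$

The constant $N$ may depend on $\hbar$, but $S$ does not. We call $U$ unitary if it extends to a unitary operator on $L^2(\mathbb R^d)$.

The initial momentum of the step is

$$p(x,y):=-\nabla_yS(x,y).\tag{I.2}$$

To take the limit $\hbar\to0$ under an integral, we need some control of long steps. We use two growth conditions.

**(G1)** For each compact set $K$ and multi-index $\alpha$, one has $|\partial_y^\alpha p|\le C(1+|p|)$ for $x\in\mathbb R^d$ and $y\in K$.

**(G2)** For each $y$, $|p(x,y)|\to\infty$ as $|x|\to\infty$.

These conditions say nothing about bounded regions, so no nondegeneracy or invertibility is assumed. The one-dimensional actions found in [3] satisfy them for every potential.

An action is *allowed* if it satisfies (G1) and (G2), and if $U$ is unitary, with suitable $N$, for a sequence of values of $\hbar$ tending to zero.

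A Lagrangian $L(y,v)$ on $\mathbb R^d\times\mathbb R^d$ is *allowed* if there are allowed actions $S_\tau$ such that

$$L_\tau(y,v):=\frac1\tau S_\tau(y+\tau v,y)\longrightarrow L(y,v)\qquad(\tau\to0),\tag{I.3}$$

uniformly on compact sets, together with the derivatives up to second order. Here $\tau$ is the time step. Our problem is to find the allowed Lagrangians.

## II Unitarity and the form of the Lagrangian

### II.I The determinant condition

Assume (G1) and unitarity along a sequence $\hbar\to0$. Fix $y_0$ and put $q(x)=p(x,y_0)$. By (G1), $\log(1+|p|)$ is Lipschitz in $y$ on $|y-y_0|\le1$, uniformly in $x$. On that ball, therefore,

$$c\,(1+|q(x)|)\le1+|p(x,y)|\le C\,(1+|q(x)|).\tag{II.1}$$

First fix one value of $\hbar$. Let $\psi\ge0$ be a nonzero test function supported in the unit ball. For $\rho\ge1$ take $f(y)=\psi((y-y_0)/\delta)$ with $\delta=c/\rho$.

If $c$ is small, (II.1) gives $|S(x,y)-S(x,y_0)|\le\hbar$ on the support of $f$ whenever $|q(x)|\le\rho$. At such points $|Uf(x)|\ge c\,\delta^d$. Since $\|Uf\|^2=\delta^d\|\psi\|^2$, we get

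$$\operatorname{vol}\{x:|q(x)|\le\rho\}\le C\rho^d.\tag{II.2}$$

In particular, $(1+|q(x)|)^{-2d}$ is integrable.

Now let $\psi$ be any test function, and apply unitarity to $\hbar^{-d/2}\psi((y-y_0)/\hbar)$. With $\kappa_\hbar=|N|^2(2\pi\hbar)^d$, this gives

$$\|\psi\|^2=\kappa_\hbar\int dx\,|I_\hbar(x)|^2,\qquad I_\hbar(x)=\int\frac{du}{(2\pi)^{d/2}}\,e^{i[S(x,y_0+\hbar u)-S(x,y_0)]/\hbar}\,\psi(u).\tag{II.3}$$

As $\hbar\to0$, $I_\hbar(x)$ tends to $\hat\psi(q(x))$, where $\hat\psi$ is the Fourier transform.

For large $|q|$ and small $\hbar$, the $u$-gradient of the phase has length at least $c|q|$, by (II.1). Its derivatives are bounded by $C|q|$, by (G1). Integrating by parts $d$ times gives $|I_\hbar|\le C(1+|q|)^{-d}$, uniformly in $\hbar$. So dominated convergence applies in (II.3).

Choosing $\psi$ with $\hat\psi\circ q\not\equiv0$, we see that $\kappa_\hbar$ has a finite positive limit $\kappa$. By its definition, $\kappa$ is independent of $\psi$ and $y_0$. Hence

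$$\kappa\int dx\,|\hat\psi(q(x))|^2=\int dk\,|\hat\psi(k)|^2.\tag{II.4}$$

By (II.2) and density, this extends to every Schwartz function $\hat\psi$. It is therefore an equality of measures:

$$\kappa\operatorname{vol}\big(q^{-1}(E)\big)=\operatorname{vol}(E)\qquad\text{for all Borel sets }E.\tag{II.5}$$

Taking $E=q(B)$ for a closed ball $B$, we get

$$\kappa\operatorname{vol}B\le\operatorname{vol}q(B)\le\int_B|\det Dq|.$$

Thus $|\det Dq|\ge\kappa$ everywhere, and $q$ is a local diffeomorphism. Its image is open, and by (II.5) the complement of the image has measure zero.

If (G2) also holds, $q$ is proper. A proper local diffeomorphism of $\mathbb R^d$ is a covering, and hence a diffeomorphism. Then (II.5) says that $|\det Dq|=\kappa$. We have proved the following.

**Theorem 1.** *For an allowed action, $x\mapsto p(x,y)$ is a diffeomorphism of $\mathbb R^d$ for every $y$, and $\det(\partial^2S/\partial x\,\partial y)$ is a nonzero constant. Without (G2), the image of this map is still open and of full measure.*

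### II.II The Lagrangian

Let $L$ be allowed. Differentiating $S_\tau(x,y)=\tau L_\tau(y,(x-y)/\tau)$, we obtain

$$-\tau\frac{\partial^2S_\tau}{\partial x_i\partial y_j}=\frac{\partial^2L_\tau}{\partial v_i\partial v_j}-\tau\frac{\partial^2L_\tau}{\partial v_i\partial y_j}.\tag{II.6}$$

By Theorem 1 the determinant of the left-hand side depends on $\tau$ only. Letting $\tau\to0$, we find that $\det\partial_v^2L$ is independent of both $y$ and $v$.

Suppose that $\partial_v^2L$ is positive definite at one point. Its determinant is then a positive constant, so it is positive definite everywhere.

The theorem of Jörgens, Calabi and Pogorelov [13] states that a smooth convex function on $\mathbb R^d$ whose Hessian has constant positive determinant is a quadratic polynomial. Applying it to $v\mapsto L(y,v)$ for each $y$, we conclude that

$$L=\tfrac12\sum_{i,j}g_{ij}(y)v_iv_j+A(y)\cdot v-V(y),\qquad g>0,\quad\det g=\text{const}.\tag{II.7}$$

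### II.III Two hypotheses which cannot be removed

*Positivity is needed.* In two dimensions take $L=v_1v_2+\cos v_1$ and $S_\tau=\tau L((x-y)/\tau)$. Both growth conditions hold. With $N=(2\pi\hbar\tau)^{-1}$, $U$ is a convolution with Fourier multiplier

$$\exp\left[i\tau\cos(\hbar k_2)/\hbar-i\hbar\tau k_1k_2\right].$$

So this non-quadratic Lagrangian is allowed.

*A single value of $\hbar$ is not enough, even in one dimension.* Take $S=(x-y)^2/2\tau+h(x-y)$, where $h$ is smooth with period $l=\sqrt{\pi\hbar\tau}$. Write $e^{ih(u)/\hbar}=\sum_n c_ne^{2\pi inu/l}$. With $N=(2\pi i\hbar\tau)^{-1/2}$, the multiplier of $U$ is

$$\sum_nc_n\,e^{-i\hbar\tau(k-2\pi n/l)^2/2}=e^{-i\hbar\tau k^2/2}\,e^{ih(\hbar\tau k)/\hbar}.\tag{II.8}$$

This identity is a form of the Talbot effect [14]. The multiplier has modulus one, although $\partial_x\partial_yS=-1/\tau-h''$ need not be constant.

## III Exactly unitary actions for an arbitrary metric and magnetic field

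The determinant condition expresses unitarity only to leading order in $\hbar$. To prove the converse of (II.7), we therefore construct the unitary operator itself.

Let $g,A,V$ be as in (II.7), with $\det g=m^d$. Until subsection III.IV we assume that $g=m\mathbf 1$ and $A=0$ outside a ball of radius $R$ about the origin.

### III.I The action

Define the minors

$$D_k=\det(g_{ij})_{i,j>k},\qquad D_0=m^d,\quad D_d=1.\tag{III.1}$$

For $k=1,\dots,d$, let $e_k$ be the unique vector field of the form $\partial_k+\sum_{j>k}c_{kj}\partial_j$ which is $g$-orthogonal to $\partial_{k+1},\dots,\partial_d$. These fields are mutually orthogonal. The Gram determinant of $e_k,\partial_{k+1},\dots,\partial_d$ is $D_{k-1}$, so

$$n_k:=g(e_k,e_k)=D_{k-1}/D_k.\tag{III.2}$$

The field $e_k$ is bounded, so its flow $\phi_k^s$ is complete. This flow fixes the first $k-1$ coordinates and adds $s$ to the $k$-th. Put

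$$J_k(s,z)=\det D\phi_k^s(z),$$

$$\nu_k(s,z)=D_{k-1}(\phi_k^sz)\,J_k(s,z),\qquad\beta_k(s,z)=\frac1{D_k(\phi_k^sz)\,J_k(s,z)}.\tag{III.3}$$

Note that $\beta_k\nu_k=n_k(\phi_k^sz)$. To the arc from $z$ to $\phi_k^sz$ we assign the action $\sigma_k=W_k/\tau+G_k$, where

$$W_k(s,z)=\int_0^sdr\,\beta_k(r,z)\int_0^rdr'\,\nu_k(r',z),\qquad G_k(s,z)=\int_0^sdr\,(A\cdot e_k)(\phi_k^rz).\tag{III.4}$$

Any two points $y$ and $x$ are joined by a *staircase* of $d$ such arcs:

$$z^0=y,\qquad s_k=x_k-z_k^{k-1},\qquad z^k=\phi_k^{s_k}(z^{k-1}).\tag{III.5}$$

The first $k$ coordinates of $z^k$ are those of $x$, so $z^d=x$. No other choice of the $s_k$ reaches $x$, because the later flows do not change the $k$-th coordinate.

The action of a step is defined as

$$S_\tau(x,y)=\sum_{k=1}^d\sigma_k(s_k,z^{k-1})-\tau V(x).\tag{III.6}$$

It is smooth and independent of $\hbar$.

### III.II Unitarity

Writing $z'=\phi_k^{-s}z$, define

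$$(T_kf)(z)=\int\frac{ds}{\sqrt{2\pi i\hbar\tau}}\;J_k(-s,z)\left[\frac{D_{k-1}(z')}{D_k(z)}\right]^{1/2}e^{i\sigma_k(s,z')/\hbar}f(z').\tag{III.7}$$

We first show that $T_k$ is unitary.

Use the coordinates $z=\phi_k^t(w)$, with $w$ in a fixed hyperplane $w_k=\text{const}$. Then $dz=J_k(t,w)\,dt\,dw$. Also $z'=\phi_k^{t'}(w)$ with $s=t-t'$, so $T_k$ acts on each orbit separately. Suppressing $k$ and $w$, put

$$a(t)=\int_0^t\nu,\qquad b(t)=\int_0^t\beta,\qquad\Gamma(t)=\int_0^ta\beta.\tag{III.8}$$

The functions $\nu$ and $\beta$ are positive, and constant near each end of the orbit. Hence $a$ and $b$ are diffeomorphisms of $\mathbb R$.

The chain rule gives $J_k(r,z')=J(t'+r)/J(t')$ and $J_k(-s,z)=J(t')/J(t)$. The factor $J(t')$ cancels between $\beta$ and $\nu$ in (III.4), leaving

$$\sigma_k(s,z')=\frac1\tau\Big\{\Gamma(t)-\Gamma(t')-a(t')\big[b(t)-b(t')\big]\Big\}+G(t)-G(t').\tag{III.9}$$

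Set $F=D_{k-1}^{-1/2}f$ and $\tilde F=JD_k^{1/2}\,T_kf$. By (III.3),

$$|F|^2\,da=|f|^2J\,dt,\qquad|\tilde F|^2\,db=|T_kf|^2J\,dt,$$

and (III.7) becomes

$$\tilde F(t)=\int\frac{da(t')}{\sqrt{2\pi i\hbar\tau}}\;e^{i\sigma_k/\hbar}F(t').\tag{III.10}$$

The only term of (III.9) containing both $t$ and $t'$ is $-a(t')b(t)/\tau$. So (III.10) is the Fourier transform from $L^2(da)$ to $L^2(db)$, preceded and followed by multiplication by a phase. It is unitary on each orbit, and therefore $T_k$ is unitary. The integral (III.7) represents it on every continuous $L^2$ function on whose support the $k$-th coordinate is bounded.

We now compose these operators. Let $f\in C_c^\infty$. The flow $\phi_k$ changes the coordinates of index greater than $k$ by a bounded amount. By induction, these coordinates are bounded on the support of $T_k\cdots T_1f$.

So (III.7) can be used at every stage, and $T_d\cdots T_1f(x)$ is an integral over $s_1,\dots,s_d$, with $z^d=x$ and $z^{k-1}=\phi_k^{-s_k}z^k$. Two cancellations occur in it.

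First, the minors telescope:

$$\prod_{k=1}^d\frac{D_{k-1}(z^{k-1})}{D_k(z^k)}=\frac{D_0}{D_d}=m^d.\tag{III.11}$$

Second, let $\Pi_k$ be the plane of points whose first $k$ coordinates are those of $x$. The map $(s,z)\mapsto\phi_k^{-s}z$ is a diffeomorphism from $\mathbb R\times\Pi_k$ to $\Pi_{k-1}$. Its Jacobian has modulus $J_k(-s,z)$, because $D\phi_k^{-s}$ is block triangular, with the identity as its first $k\times k$ block. Using this for each $k$, we obtain for $y=z^0$

$$dy=\prod_{k=1}^dJ_k(-s_k,z^k)\,ds_k.\tag{III.12}$$

Consequently, the unitary operator $U_\tau:=e^{-i\tau V/\hbar}\,T_d\cdots T_1$ is

$$(U_\tau f)(x)=\left(\frac m{2\pi i\hbar\tau}\right)^{d/2}\int dy\;e^{iS_\tau(x,y)/\hbar}f(y).\tag{III.13}$$

This has the form (I.1), for every $\hbar>0$ and $\tau>0$.

### III.III The growth conditions

Fix $\tau$, and let $y$ range over a compact set.

An orbit of $e_k$ spends a parameter interval of length $2R$ in the slab $|z_k|\le R$. Outside this slab $e_k=\partial_k$, so the coefficients of the variational equations vanish. It follows that the difference between $\phi_k^s$ and translation by $s$ along the $k$-th axis is bounded, with all its derivatives in $(s,z)$. The same holds for $\beta_k^{\pm1}$, $\nu_k^{\pm1}$ and $G_k$.

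By (III.5), the quantities $z_k^{k-1}$ and $s_k-x_k$ are then bounded. So are all $y$-derivatives of positive order of $s_k$ and $z^k$.

In (III.4), $r'$ lies between $0$ and $r$. If $|r'|>R+|z_k|$, the points $\phi_k^rz$ and $\phi_k^{r'}z$ lie beyond the same face of the slab, and then $\beta_k(r,z)\nu_k(r',z)=m$. Thus $W_k-ms^2/2$ is the integral of a function with bounded derivatives, supported in a strip of bounded width in $r'$. Every derivative of $\sigma_k$ of positive order is therefore $O(1+|s_k|)$. Hence

$$|\partial_y^\alpha p|\le C\Big(1+\sum_k|s_k|\Big).\tag{III.14}$$

For a bound in the other direction, fix $x$ and regard $y$ as a function of $s_1,\dots,s_d$. The vector $\partial y/\partial s_k$ is bounded, so $|\partial S_\tau/\partial s_k|\le C|p|$. When $s_k$ alone varies, the terms of (III.6) behave as follows.

- Those with index $j>k$ do not change.
- Those with $j<k$ change at a rate $O(1+|s_j|)$.
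- By (III.9), the $k$-th changes at the rate $\nu(t')[b(t)-b(t')]/\tau+O(1)$, whose modulus is at least $c|s_k|-C$.

Therefore

$$|s_k|\le C\Big(1+|p|+\sum_{j<k}|s_j|\Big).\tag{III.15}$$

By induction, $\sum_k|s_k|\le C(1+|p|)$. This proves (G2), and together with (III.14) it proves (G1). The action (III.6) is allowed.

### III.IV The limit of small time step

Let $x=y+\tau v$, and expand $v=\sum_k\xi_ke_k(y)$. The $s_k$ are smooth and vanish at $x=y$, and $x-y=\sum_ks_ke_k(y)+O(|s|^2)$. So $s_k=\tau\xi_k+O(\tau^2)$.

From (III.4),

$$W_k=\tfrac12n_k(z)s^2+O(s^3),\qquad G_k=(A\cdot e_k)(z)\,s+O(s^2).$$

By Taylor's formula, $L_\tau$ extends smoothly to $\tau=0$, with the value

$$\tfrac12\sum_kn_k\xi_k^2+\sum_k(A\cdot e_k)\,\xi_k-V=\tfrac12g(v,v)+A\cdot v-V.\tag{III.16}$$

Thus (I.3) holds, with derivatives of all orders.

It remains to remove the assumption on $g$ and $A$ at infinity. Let $\chi$ be smooth, equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$. At time step $\tau$, use the fields

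$$g^{(\tau)}=m\exp\big[\chi(\tau x)\log(g/m)\big],\qquad A^{(\tau)}=\chi(\tau x)A.\tag{III.17}$$

The matrix $\log(g/m)$ is symmetric and traceless. So $g^{(\tau)}$ is a metric of determinant $m^d$, and the construction applies.

For $(y,v)$ in a compact set and $\tau$ small, the staircase lies within a distance $O(\tau)$ of $y$, where the cutoff has no effect. Hence (III.16) is unchanged. Combining this with section II, we arrive at the main result.

**Theorem 2.** *In any dimension, let $L$ be a Lagrangian whose velocity Hessian is positive definite at one point. Then $L$ is allowed if and only if*

$$L=\tfrac12\sum_{i,j}g_{ij}(x)\dot x_i\dot x_j+A(x)\cdot\dot x-V(x),$$

*where $g$ is a Riemannian metric of constant determinant, and $A$ and $V$ are arbitrary. For every such $L$, the actions (III.6), formed with the fields (III.17), are exactly unitary for all $\hbar>0$ and $\tau>0$, and (I.3) holds with all derivatives.*

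For $d=1$ this gives the Lagrangians of [3].

In general, the condition on $\det g$ says that the measure in (I.1) is proportional to the Riemannian volume. For $d\ge2$, every smooth positive density of infinite mass on $\mathbb R^d$ is carried to Lebesgue measure by a diffeomorphism [15]. So every metric of infinite volume on $\mathbb R^d$ occurs, in suitable coordinates.

We give two examples. For $g=m\mathbf 1$, the action is

$$S_\tau=\frac m{2\tau}|x-y|^2+\sum_k\int_{y_k}^{x_k}dr\,A_k(x_1,\dots,x_{k-1},r,y_{k+1},\dots,y_d)-\tau V(x).\tag{III.18}$$

It is unitary for every smooth $A$, since subsection III.II uses no bound on $A$. It replaces the linearized magnetic solution of [3] by an exact one.

For the two-dimensional metric $\gamma^{-1}dx_1^2+\gamma\,dx_2^2$, with $\gamma(x_1,x_2)>0$ equal to $1$ outside a ball and $A=V=0$, the action is

$$S_\tau=\frac1\tau\int_{y_1}^{x_1}dr\,\frac{r-y_1}{\gamma(r,y_2)}+\frac1\tau\int_{y_2}^{x_2}dr\,(x_2-r)\,\gamma(x_1,r).\tag{III.19}$$

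## IV Continuum limit of the evolution operator

We now fix $\hbar$ and expand $T_kf$ in $\varepsilon=\hbar\tau$, for $f\in C_c^\infty$.

By a partition of unity, we may suppose that $f$ is supported in the part $|t|\le\delta$ of a small flow box $|t|\le2\delta$ of $e_k$. For small $\tau$, the cutoff (III.17) has no effect in this box.

Consider first $|t|>2\delta$. The derivative of the braces in (III.9) with respect to $a(t')$ is $b(t')-b(t)$. On the support of $f$, its modulus is at least $c(1+|b(t)|)$. Three integrations by parts in (III.10) show that this region contributes $O(\tau^2)$ in $L^2(db\,dw)$. The constants involve only the fields in the box.

Inside the box, use the arc length $\lambda$, with $d\lambda=\sqrt{n_k}\,dt$, and put $u_k=e_k/\sqrt{n_k}=\partial_\lambda$. Lebesgue measure is $\omega\,d\lambda\,dw$ with $\omega=J/\sqrt{n_k}$, so $\operatorname{div}u_k=\partial_\lambda\log\omega$.

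Since $\beta\nu=n_k$, we can write $db/d\lambda=e^\theta$ and $da/d\lambda=e^{-\theta}=D_{k-1}\omega$. Thus

$$\theta'=-\frac{\operatorname{div}(D_{k-1}u_k)}{D_{k-1}}.\tag{IV.1}$$

On the function $h=e^{-iG/\hbar}\omega^{1/2}f$, the operator $T_k$ acts with the kernel

$$(2\pi i\varepsilon)^{-1/2}\,e^{[\theta(\lambda)-\theta(\lambda-\ell)]/2}\,e^{iW/\varepsilon},$$

where $\lambda-\ell$ is the initial point. With derivatives taken at $\lambda$,

$$W=\frac{\ell^2}2+\frac{\theta'\ell^3}6+\frac{(\theta'^2-2\theta'')\ell^4}{24}+O(\ell^5),$$

$$e^{[\theta(\lambda)-\theta(\lambda-\ell)]/2}=1+\frac{\theta'\ell}2+\frac{(\theta'^2-2\theta'')\ell^2}8+O(\ell^3).\tag{IV.2}$$

The only critical point of the phase is $\ell=0$, and it is nondegenerate. The stationary-phase expansion [16] therefore holds uniformly in the box. Its coefficients follow from the moments $\langle\ell^2\rangle=i\varepsilon$, $\langle\ell^4\rangle=3(i\varepsilon)^2$ and $\langle\ell^6\rangle=15(i\varepsilon)^3$. The terms in $h'$ and in $\theta'^2-2\theta''$ cancel, and we obtain

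$$h\longmapsto h+i\varepsilon\left[\tfrac12h''+\left(-\tfrac14+\tfrac5{24}\right)\theta'^2h\right]+O(\varepsilon^2).\tag{IV.3}$$

Hence $T_kf=f-(i\tau/\hbar)H_kf+O(\tau^2)$ in $L^2$, where

$$H_k=\tfrac12\Big[-i\hbar\big(u_k+\tfrac12\operatorname{div}u_k\big)-A\cdot u_k\Big]^2+\frac{\hbar^2}{24}\,\theta'^2.\tag{IV.4}$$

The $T_k$ are unitary and the $H_k$ preserve $C_c^\infty$, so the expansions can be multiplied. This gives

$$U_\tau f=f-\frac{i\tau}\hbar Hf+O(\tau^2),\qquad H=\sum_kH_k+V.$$

Using $\sum_ku_k\otimes u_k=g^{-1}$, we find $H=H_0+\hbar^2Q$, with

$$H_0=\tfrac12\sum_{i,j}(-i\hbar\partial_i-A_i)\,g^{ij}\,(-i\hbar\partial_j-A_j)+V,\tag{IV.5}$$

$$Q=\sum_k\left[\frac1{24}\left(\frac{\operatorname{div}(D_{k-1}u_k)}{D_{k-1}}\right)^2-\frac14u_k(\operatorname{div}u_k)-\frac18(\operatorname{div}u_k)^2\right].\tag{IV.6}$$

Since $\det g$ is constant, $H_0$ is the magnetic Laplace–Beltrami Hamiltonian. The function $Q$ depends only on $g$ in the given coordinates, and vanishes for constant $g$.

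We use Chernoff's theorem [17] in the following form. If $U_\tau$ are contractions and $(U_\tau f-f)/\tau\to-iHf/\hbar$ on a core of a self-adjoint operator $H$, then $(U_{t/n})^n\to e^{-itH/\hbar}$ strongly. We conclude:

**Theorem 3.** *If $H_0+\hbar^2Q$ is essentially self-adjoint on $C_c^\infty$, then for every $t>0$ the path integrals $(U_{t/n})^n$ converge strongly to $\exp[-it(H_0+\hbar^2Q)/\hbar]$. If $V$ is replaced by $V-\hbar^2Q$ in the action, each step remains exactly unitary, and the limit is $\exp(-itH_0/\hbar)$ whenever $H_0$ is essentially self-adjoint on $C_c^\infty$.*

The last condition holds, for example, if $g$ is complete and $V$ is bounded below [18].

## V Existence and uniqueness for the classical initial-value problem

Stationarity of the total action at the point $x^{(n)}$ of a discrete path gives

$$p\big(x^{(n+1)},x^{(n)}\big)=(\nabla_xS)\big(x^{(n)},x^{(n-1)}\big).\tag{V.1}$$

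For an allowed action, Theorem 1 says that the left-hand side is a diffeomorphism as a function of $x^{(n+1)}$. So (V.1) has exactly one solution, and the step can be repeated indefinitely. In [3] uniqueness was obtained only for $d=1$.

It is also stated in [3] that unitarity by itself guarantees existence. This fails for $d=2$. Identify $\mathbb R^2$ with $\mathbb C$, and put

$$\zeta(x)=e^{x_1}+ix_2e^{-x_1},\qquad\Phi(x)=\frac{\zeta^2}{\sqrt2\,|\zeta|},\qquad S(x,y)=-\Phi(x)\cdot y.\tag{V.2}$$

The map $x\mapsto\zeta$ is an area-preserving diffeomorphism onto the right half-plane. The map $\zeta\mapsto\Phi$ doubles the polar angle and divides the radius by $\sqrt2$, so it also preserves area. Thus $\Phi$ is an area-preserving diffeomorphism of $\mathbb R^2$ onto $\mathbb C\setminus(-\infty,0]$.

With $N=(2\pi\hbar)^{-1}$, the operator (I.1) is the Fourier transform followed by composition with $\Phi$. The missing half-line has measure zero, so $U$ is unitary for every $\hbar$. Condition (G1) holds because $p=\Phi(x)$ does not depend on $y$.

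Equation (V.1) now reads

$$\Phi\big(x^{(1)}\big)=-D\Phi\big(x^{(0)}\big)^{\mathsf T}x^{(-1)}.\tag{V.3}$$

The matrix $D\Phi$ is invertible. So for every $x^{(0)}$ there is a half-line of values of $x^{(-1)}$ for which the right-hand side lies in $(-\infty,0]$. For these data there is no solution.

**Theorem 4.** *For an allowed action in any dimension, every classical initial-value problem has exactly one solution for all later times. Without (G2), existence can fail, even for a real-analytic action which satisfies (G1) and is unitary for every $\hbar$.*

Two questions are not settled here. Theorem 2 classifies the allowed Lagrangians, but for $d>1$ it does not list all the allowed actions at a fixed time step. Nor have we decided whether the form (II.7) remains necessary when the growth conditions are dropped.
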